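# Data and Incentives over a Career

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how data affects effort in the infinite-horizon career concerns model when talent has an arbitrary bounded distribution. Effort then depends on history, and a deviation separates the worker's beliefs from the market's. If learning is not too fast relative to discounting, there is a unique Markov equilibrium at every cost of effort. Under a tighter bound, which is sharp up to a factor of ten, any data affiliated with talent lowers average effort and surplus at every date. Wages have a closed-form approximation. It shows that when effort is cheap, welfare is governed by the highest type that the data leaves possible, and differentially private data is almost costless. When talent evolves and effort is sufficiently costly, affiliated data on a covariate lowers effort at all dates if and only if the covariate is at least as persistent as talent.

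## 1 Introduction

An employer can now consult test scores, platform ratings and commercial profiles before a worker has produced anything. This information stays in the market's forecast for years, and it changes what the worker gains from good performance at each later date. A regulator deciding whether to permit it needs to know its effect over a whole career.

Liang and Madsen (2024) answer this question for a worker who chooses effort once. Under affiliation and log-concavity, data on his type (an *attribute*) lowers average effort, and data on a transient shock (a *circumstance*) raises it. They conclude by asking for a many-period theory, which would allow types to evolve and data to vary in persistence. The obstacle they identify is that, outside the Gaussian model, a deviation causes beliefs to diverge.

In this paper we develop such a theory in the continuous-time version of Holmström's (1999) model. Without normality, future effort depends on the track record. Current effort therefore changes how hard the market will expect the worker to work, and what it will pay him for that work. This *ratchet effect* can be as large as the direct reputational return. Moreover, a worker who has deviated forecasts his output better than the market does, so first-order conditions do not establish optimality.

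Theorem 1 solves the model for every cost of effort, under a bound on the speed of learning and with no restriction on the shape of the prior. Theorem 2 shows that affiliated data lowers average effort and surplus at every date, again at every cost of effort, if the squared range of talent is at most a tenth of the discount rate. The conclusion about effort can fail as soon as the squared range exceeds the discount rate.

Theorem 3 approximates the wage in closed form and draws the consequences for regulation. As effort becomes cheap, the wage converges to the highest possible type. Data that rules out this type destroys surplus. The same data, released with a small amount of randomization, destroys almost none.

Theorem 4 lets the type evolve and identifies the exact persistence at which a covariate starts to lower effort at all dates. Unlike the other theorems, it requires effort to be sufficiently costly.

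The closest dynamic analysis is Cisternas (2018), who identifies a learning-driven ratchet effect and gives sufficient conditions for global optimality. His payoffs are nonlinear, but his learning is Gaussian. Meyer and Vickers (1997) and Hansen (2010) study related interactions between information and ratchet effects. Bonatti and Hörner (2017) solve a career concerns model with two types and a single breakthrough, and Hörner and Lambert (2021) design ratings in a Gaussian model. The use of affiliation to compare incentives goes back to Dewatripont, Jewitt and Tirole (1999).

Our verification argument measures belief divergence by relative entropy. This device is familiar from reputation theory (Gossner, 2011), and the bound on entropy by the energy of a drift is standard in stochastic analysis. The new ingredients are estimates for the equilibrium equation that hold uniformly in the cost of effort.

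Section 2 presents the model, Section 3 the main results, and Section 4 the extensions. Section 5 concludes. Proofs are in the Appendix.

## 2 Model

### 2.1 Effort and Welfare

Time $t\ge0$ is continuous. An agent has a type $\theta\sim\pi$, which nobody observes. Let $[\theta_L,\theta_H]$ be the smallest interval containing the support of $\pi$, and let $D=\theta_H-\theta_L<\infty$. Cumulative output follows
$$dY_t=(e_t+\theta)\,dt+dB_t,$$
where $B$ is an independent standard Brownian motion. Effort $e_t\in\mathbb R$ is private and has flow cost $e_t^2/(2\beta)$. First-best effort is thus $\beta$, and a large $\beta$ means that effort is cheap. The agent is risk neutral and discounts at rate $r>0$.

The market conjectures effort $\hat e_t$ and keeps the *record* $Z_t=Y_t-\int_0^t\hat e_s\,ds$. The conjecture is a bounded, nonanticipative function of the record. The market believes that $Z$ equals $Z^0_t=\theta t+B_t$. It pays expected output, $w_t=m_t+\hat e_t$, where $m_t$ is its posterior mean of $\theta$.

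The agent knows his effort, so he observes $Z^0$. We describe his strategy by the deviation $u_t=e_t-\hat e_t$. This can be any process adapted to $Z^0$ with $\mathbb E\int_0^\infty \mathrm e^{-rt}u_t^2\,dt<\infty$, and it produces the record $Z_t=Z^0_t+\int_0^tu_s\,ds$. A conjecture is an *equilibrium* if $u=0$ maximizes
$$\mathbb E\int_0^\infty \mathrm e^{-rt}\Big(w_t-\frac{e_t^2}{2\beta}\Big)dt .$$
It is *Markov* if $\hat e_t=e(t,Z_t)$ for a $C^{1,2}$ function $e$ with $e$ and $e_z$ bounded.

Equilibrium flow surplus and welfare are
$$f_t=m_t+e_t-\frac{e_t^2}{2\beta},\qquad W=\mathbb E\int_0^\infty r\mathrm e^{-rt}f_t\,dt .$$

### 2.2 Data and Beliefs

When $Z_t=z$, the market's posterior is
$$\pi_{t,z}(d\theta)\propto\exp(\theta z-\theta^2t/2)\,\pi(d\theta).$$
Write $m(t,z)$ and $v(t,z)$ for its mean and variance, and let $v_{\max}=\sup_{t,z}v(t,z)$.

**Assumption 1** (Gradual learning). Either $D^2\le2r$ or $v_{\max}\le r/5$.

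The first alternative allows every distribution on a given interval. The second allows arbitrarily wide supports, such as any truncation of a normal distribution with variance at most $r/5$. Both imply $v\le r/2$.

An *attribute* is a real random variable $X$ with $(\theta,X)$ independent of $B$. If it is measured, both sides observe it at date 0, and the prior becomes the conditional law $\pi_X$. A superscript $X$ marks the resulting equilibrium objects. On the equilibrium path the record equals $Z^0$ whether or not $X$ is measured.

**Definition 1** (Affiliation). Write $\pi_0\preceq\pi_1$ if $\pi_0(I)\pi_1(J)\ge\pi_0(J)\pi_1(I)$ whenever the set $I$ lies below the set $J$. The attribute $X$ is *affiliated* if $\pi_x\preceq\pi_{x'}$ for $x<x'$.

This is the likelihood ratio order: the density of $\pi_1$ with respect to $\pi_0+\pi_1$ is nondecreasing. The assumptions of Liang and Madsen imply affiliation in this sense.

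### 2.3 Discussion of Modeling Choices

**Distributions.** The noise is Brownian, but talent and data can be discrete, skewed or multimodal. Unit noise variance is a normalization. After a change of time units, variance $\sigma^2$ is equivalent to replacing $r$ by $\sigma^2r$.

**Wages.** Paying for conjectured effort has no incentive effect when effort is chosen once. It matters here, because the agent can influence future conjectures.

## 3 Main Results

### 3.1 Equilibrium and Belief Divergence

**Theorem 1.** *Suppose Assumption 1 holds. For every $\beta>0$ there is exactly one Markov equilibrium. Its effort function solves*
$$re=\beta v+(\beta-e)e_z+\partial_te+me_z+\tfrac12e_{zz},\tag{1}$$
*and satisfies $0\le e\le\min\{\beta v_{\max}/r,\ \theta_H-m\}$.*

The term $\beta v$ in (1) is the direct reputational return, and $(\beta-e)e_z$ is the ratchet effect.

The proof shows that private beliefs are valuable to the agent only where conjectured effort falls with the record. Their value is at most the steepness of that fall times the relative entropy between the two sides' beliefs. This entropy must be paid for with effort, and it is not worth its price if $e_z\ge-r$. The main step is to show that $e_z\ge-r/2$ however large $\beta$ is.

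The bound $e\le\theta_H-m$ says that expected output never exceeds the highest type. With a normal prior, Holmström's equilibrium effort is proportional to $\beta$. If that prior has variance at most $r/5$, any truncation to a bounded interval, however remote, makes effort bounded in $\beta$.

### 3.2 The Average Impact of New Measurements

**Theorem 2.**

*(a) Suppose $D^2\le r/10$ and $X$ is affiliated. For every $\beta>0$ and $t\ge0$,*
$$\mathbb E(e^X_t\mid Z_t)\le e_t,\qquad \mathbb E(f^X_t\mid Z_t)\le f_t .$$
*In particular, $W^X\le W$.*

*(b) Whenever $D^2>r$, there are a prior with range $D$ and a binary affiliated attribute such that $\mathbb E\,e_0^X>e_0$ for all large $\beta$. The prior and both conditional laws satisfy Assumption 1. Without affiliation, such an example exists for every $D>0$.*

Part (a) holds within each group of agents who share a date and a record. It does not require the ratchet effect to be small.

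The reversal in part (b) is a dynamic phenomenon. With one effort choice and a standard normal shock, the marginal value of effort is the expected posterior variance, which no attribute can raise on average.

### 3.3 Social Welfare and Data Regulation

Define
$$w^\circ(t,z)=\frac r\beta\int_0^\infty \mathrm e^{-h}\log\Big(\int \mathrm e^{\beta h\theta/r}\,\pi_{t,z}(d\theta)\Big)dh.\tag{2}$$
This is an average of risk-seeking certainty equivalents of the agent's type. It rises from $m$ to $\theta_H$ as $\beta$ goes from $0$ to $\infty$.

**Theorem 3.** *Suppose Assumption 1 holds. At every date and record,*
$$|w-w^\circ|\le\min\Big\{\frac{3D^2}{\beta},\ \frac{4\beta v_{\max}^2}{r^2}\Big\}.$$
*As $\beta\to\infty$, we have $w\to\theta_H$ and $f=w^\circ+o(1/\beta)$.*

Let $P$ be the distribution of $X$. Let $P^s$ be its distribution after the population is reweighted in proportion to $\mathrm e^{s\theta}$, and let $\mathrm{KL}$ denote relative entropy. Call $X$ *$\varepsilon$-private* if it has conditional densities satisfying $\ell(x\mid\theta)\le \mathrm e^{\varepsilon}\ell(x\mid\theta')$ for all $x,\theta,\theta'$. This is the local form of differential privacy (Dwork et al., 2006).

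**Corollary.** *Suppose $D^2\le2r$, and let $X$ be any attribute.*

*(a) As $\beta\to\infty$, $W^X\to\mathbb E\,\theta_H(X)$, where $\theta_H(x)$ is the top of the support of $\pi_x$.*

*(b) The initial loss of surplus from measuring $X$ is*
$$f_0-\mathbb Ef_0^X=\frac r\beta\int_0^\infty \mathrm e^{-h}\,\mathrm{KL}\big(P\,\|\,P^{\beta h/r}\big)\,dh+o(1/\beta).$$

*(c) If $X$ is $\varepsilon$-private, then $|f^X_t-f_t|\le(r\varepsilon+7D^2)/\beta$ for every $\beta$, date, record and value of $X$.*

With one effort choice, the welfare effect of data is proportional to $\beta$. Over a career it is bounded, and for private data it vanishes as $\beta$ grows. Because part (c) holds agent by agent, it also limits the unequal impact of data.

**Example.** Let $\theta\in\{0,1\}$ with equal probabilities, and let $r\ge1/2$. Suppose $X$ reports $\theta$ with error probability $\eta<1/2$. If $\eta=0$, nobody works and welfare is $1/2$. If $\eta>0$, however small, welfare tends to $1$ as $\beta\to\infty$, just as it does with no data.

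## 4 Extensions

### 4.1 Circumstances

Measuring a circumstance reveals an independent Brownian component of $B$ as it occurs. The remaining noise has variance $\sigma^2\in(0,1)$.

**Proposition 1.** *Suppose Assumption 1 holds with $\sigma^2r$ in place of $r$. For every $\beta$, measuring the circumstance weakly raises effort at every given belief about the type, and hence at date 0.*

The measurement also speeds up learning, so the proposition does not compare average effort at later dates.

### 4.2 Evolving Types and the Persistence of Data

Now let the type at date $t$ be
$$\theta_t=G_t+\mathrm e^{-\lambda t}A .$$
Talent $G$ is Gaussian, with $G_0\sim N(0,k)$ and
$$dG_t=-\kappa G_t\,dt+\sqrt{k^2+2\kappa k}\;dB'_t .$$
Here $\kappa\ge0$ is its rate of decay, and $k>0$ is its steady-state posterior variance when $A$ is known. The covariate effect $A$ has any distribution on $[0,D]$ and decays at rate $\lambda\ge0$. The data $X$ concerns $A$, and $(A,X)$, $G_0$, $B$ and $B'$ are independent. The wage is the forecast of $\theta_t$ plus conjectured effort.

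We assume that $\lambda>0$ or $\kappa=0$. This covers every $\lambda$ in Holmström's random-walk case.

**Theorem 4.** *There is a $\bar\beta>0$, depending only on $(r,\kappa,k,\lambda,D)$, with the following properties. For $\beta\le\bar\beta$ and every distribution of $A$, there is exactly one equilibrium, Markov or not, with $\sup|\hat e-\beta|<\sqrt r$. For every $X$ that is affiliated with $A$ and not independent of it:*

*(a) If $\lambda\le\kappa$, measuring $X$ strictly lowers average effort at every date, conditional on any record.*

*(b) If $\lambda>\kappa$, measuring $X$ strictly raises average effort, conditional on any record, on an interval of dates around*
$$t_0=\frac{\log((\lambda-\kappa)/k)}{\lambda-\kappa-k},$$
*where $t_0=1/k$ if $\lambda=\kappa+k$. The interval does not depend on the distribution of $(A,X)$.*

The relevant comparison is thus with the persistence of talent itself. Without data on a short-lived covariate, the market attributes part of a good record to an effect that has since faded. Measuring the covariate weakens that inference.

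In case (a), welfare falls as well, provided effort without data does not exceed the first best. This follows because $e-e^2/(2\beta)$ is concave, and increasing for $e\le\beta$.

## 5 Conclusion

The finding that attributes weaken incentives extends to an entire career when learning is gradual, and it can fail when talent is widely dispersed. The welfare cost of data behaves quite differently from its two-period counterpart. When effort is cheap, it depends mainly on whether a worker can still be believed to be the best.

Several cases remain open. We do not determine the exact constant in Theorem 2, which lies between $1/10$ and $1$. We do not treat fixed types outside Assumption 1. For evolving types, we do not treat cheap effort or the case $\lambda=0<\kappa$.

# Appendix

## A Proofs of Results from the Main Text

### A.1 Preliminary Work

In its own filtration, $Z^0$ has drift $m$ and generator $L=\partial_t+m\partial_z+\frac12\partial_{zz}$. All derivatives of $m$ are polynomials in posterior moments and hence bounded. Direct differentiation gives
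$$m_z=v,\qquad Lm=0,\qquad (LF)_z=LF_z+vF_z,\qquad Lv=-v^2 .$$
Let $g=\theta_H-m$. Since $v_z$ is the third central moment of the posterior,
$$v\le g(D-g)\le D^2/4,\qquad -(D-g)v\le v_z\le gv.\tag{3}$$

**Comparison.** Let $\mathcal M=\partial_t+\mu\partial_z+\frac12\partial_{zz}-\rho$, where $\mu,\rho$ are bounded and continuous, $\mu$ is Lipschitz in $z$, and $\inf\rho>0$. For bounded $F\in C^{1,2}$, Itô's formula shows that $\mathcal MF\ge0$ implies $F\le0$. If $\mathcal MF=-h$ is bounded, it gives
$$F(t,z)=\mathbb E\int_t^\infty \mathrm e^{-\int_t^s\rho}\,h(s,z_s)\,ds,\tag{4}$$
where $z_s$ starts at $z$ and has drift $\mu$. On a finite horizon, the usual comparison of bounded sub- and supersolutions holds with no sign condition on $\rho$.

**Averaging.** Let a bar denote the average over $X$ given $Z_t=z$, and take variances and covariances under the same law. The posterior weight of $x$ has logarithmic $z$-derivative $m_x-m$. Hence
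$$\partial_z\bar F=\overline{\partial_zF_X}+\operatorname{Cov}(m_X,F_X),\qquad v=\bar v+\operatorname{Var}(m_X).\tag{5}$$
These weights are annihilated by $L$. So also $L\bar F=\overline{L_XF_X}$, where $L_x$ is the generator for the prior $\pi_x$.

**Lemma A.1.** *Let $\pi_0\preceq\pi_1$ be supported in an interval of length $D$, and let $\phi=m_1-m_0$. Then $\phi\ge0$ and $|\phi_z|\le D\phi$. The two posterior expectations of a function $h$ differ by at most $\operatorname{Lip}(h)\,\phi$.*

*Proof.* Updating preserves the order, so we may work with the priors, on $[0,D]$. Their distribution functions satisfy $F_0\ge F_1$. The first and last claims follow from $\int h\,d(\pi_1-\pi_0)=\int h'(F_0-F_1)\,d\theta$.

For $s\in(0,1)$, let $\pi_s=(1-s)\pi_0+s\pi_1$ have mean $m_s$ and variance $v_s$. Then $\pi_1-\pi_0=\ell\,\pi_s$ with $\ell$ nondecreasing and of mean zero, and
$$\frac{d}{ds}(v_s+Dm_s)=\mathbb E_s(\ell J),\qquad J(\theta)=(\theta-m_s)^2+D\theta .$$
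The function $J$ is convex, and $J(0)=m_s^2\le Dm_s\le\mathbb E_sJ$. So $\{J\le\mathbb E_sJ\}$ is an interval $[0,c]$, and
$$\mathbb E_s(\ell J)=\mathbb E_s[(\ell-\ell(c))(J-\mathbb E_sJ)]\ge0 .$$
Integrating over $s$ gives $\phi_z=v_1-v_0\ge-D\phi$. Replacing $\theta$ by $D-\theta$ gives the other inequality. ∎

### A.2 Proof of Theorem 1

Let $\mathcal A=L+(\beta-e)\partial_z$ and $w=m+e$. Since $\mathcal Am=(\beta-e)v$, equation (1) has the equivalent forms
$$\mathcal Ae=re-\beta v,\qquad \mathcal Aw=(r-v)e.\tag{6}$$

**Step 1: A finite horizon.** Impose $e(T,\cdot)=0$. In the drift of $\mathcal A$, replace $e$ by a smooth bounded truncation that equals $e$ on $[0,\beta]$. The resulting equation is uniformly parabolic, with smooth coefficients and at most linear growth in $(e,e_z)$. It therefore has a bounded smooth solution with bounded derivatives (Ladyzhenskaya, Solonnikov and Ural'tseva, 1968, Theorem V.8.1, and linear Schauder theory).

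Comparison with constants gives $0\le e\le\beta v_{\max}/r\le\beta/2$, so the truncation is inactive. Also
$$(\mathcal A-(r-v))(w-\theta_H)=(r-v)g\ge0,$$
and $w\le\theta_H$ at $T$. Hence $e\le g$.

**Step 2: The slope bound.** Let $y=e_z$ and $\zeta=w_z=y+v$. Differentiating (6) gives
$$\mathcal Ay=y^2+(r-v)y-\beta v_z,\tag{7}$$
$$\mathcal A\zeta=(\zeta+r-3v)\zeta-[v(r-v)+v_ze].\tag{8}$$

*Case $D^2\le2r$.* By (3) and $0\le e\le g$, the bracket in (8) is at least $v(r-D^2/2)\ge0$. So $0$ is a subsolution of (8).

The right side of (8) also equals $y^2+(r-v)y-v^2-v_ze$. At $\zeta=D^2$ we have $y\ge3D^2/4$, and this expression is at least $(9-1-4)D^4/16\ge0$. So $D^2$ is a supersolution. Since $\zeta=v$ at $T$,
$$0\le w_z\le D^2.\tag{9}$$
In particular, $y\ge-v\ge-r/2$.

*Case $v_{\max}\le r/5$.* Set
$$n=1-e/\beta\in[4/5,1],\qquad \psi=(r-v)/n,\qquad \xi=y+r-\psi .$$
We have $\mathcal An=n(r-\psi)$ and $\mathcal A(r-v)=v^2-\beta nv_z$. The quotient rule gives
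$$\mathcal A\psi=\frac{v^2}{n}-\beta v_z-\psi(r-\psi)+\frac{v_zn_z}{n^2}+\frac{(r-v)n_z^2}{n^3}.$$
The last two terms sum to at least $-v_z^2/(4(r-v)n)$. Subtracting from (7) cancels $\beta v_z$. Now use $y^2+ry+\psi(r-\psi)=(y+\psi)\xi$ and $r-\psi\le v$ to obtain
$$\mathcal A\xi\le\xi\,(\xi+2\psi-r-v)+\frac{v_z^2}{4(r-v)n}.\tag{10}$$

To bound the last term, let $\mu_4$ be the fourth central moment of the posterior. Every exponential tilt of the posterior has variance at most $v_{\max}$, so
$$1+s^4\mu_4/24\le\mathbb E\cosh(s(\theta-m))\le\exp(s^2v_{\max}/2).$$
Taking $s^2=3/v_{\max}$ gives $\mu_4\le10v_{\max}^2$. Thus $v_z^2\le v\mu_4\le10v_{\max}^3$, and the last term of (10) is at most $r^2/32$.

We also have $2\psi-r-v\ge r-3v\ge2r/5$. At $\xi=-r/5$, the right side of (10) is therefore at most $-r^2/25+r^2/32<0$. Since $\xi=v\ge0$ at $T$, comparison gives $\xi\ge-r/5$. Hence $y\ge\xi-v\ge-r/2$.

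Now let $T\to\infty$. Because $e$ is bounded independently of $T$, interior parabolic estimates bound its derivatives uniformly on $t\le T-1$. A subsequence converges locally, with its derivatives, to a solution of (1) that satisfies all the bounds above.

**Step 3: Global optimality.** Fix a deviation $u$. Write $x=Z^0_t$, $\Delta=\int_0^tu_s\,ds$, and $d(h)=m(t,x+h)-m(t,x)$. Suppressing time arguments, the agent's gain $\mathcal G$ satisfies
$$\beta\mathcal G=\mathbb E\int_0^\infty \mathrm e^{-rt}\Big[\beta\big(f(x+\Delta)-f(x)\big)-e(x+\Delta)u-\tfrac12u^2\Big]dt.\tag{11}$$
Equation (1) says that $(L-r)e=-\beta f_z$. By Itô's formula, the drift of $\mathrm e^{-rt}\int_0^\Delta e(x+h)\,dh$ is therefore $\mathrm e^{-rt}$ times
$$e(x+\Delta)u-\beta\big(f(x+\Delta)-f(x)\big)-\int_0^\Delta d(h)\,e_z(x+h)\,dh .$$
This process starts at zero and has bounded volatility. Its expectation tends to zero, because $\mathbb E|\Delta_t|=O(\mathrm e^{rt/2})$. Adding the resulting identity to (11) gives
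$$\beta\mathcal G=-\mathbb E\int_0^\infty \mathrm e^{-rt}\Big[\int_0^\Delta d(h)\,e_z(x+h)\,dh+\tfrac12u^2\Big]dt.\tag{12}$$

Let $I_t=\int_0^\Delta d(h)\,dh=\mathrm{KL}(\pi_{t,x}\,\|\,\pi_{t,x+\Delta})\ge0$. Its drift is $d(\Delta)u-\frac12d(\Delta)^2\le\frac12u^2$, and its volatility $d(\Delta)-v(x)\Delta$ is square integrable on bounded time intervals. Hence
$$r\,\mathbb E\int_0^\infty \mathrm e^{-rt}I_t\,dt\le\tfrac12\mathbb E\int_0^\infty \mathrm e^{-rt}u^2\,dt .$$
Since $d(h)$ has the sign of $h$ and $e_z\ge-r/2$, the inner integral in (12) is at least $-rI_t/2$. So $\beta\mathcal G\le-\frac14\mathbb E\int_0^\infty \mathrm e^{-rt}u^2\,dt\le0$.

**Step 4: Uniqueness.** Let $\tilde e$ be a Markov equilibrium, with surplus $\tilde f$ and operator $\tilde{\mathcal A}$. Differentiating (11) at zero gives
$$\mathbb E\int_0^\infty \mathrm e^{-rt}(\beta\tilde f_z\Delta-\tilde eu)\,dt=0$$
for every bounded $u$. By Fubini's theorem, $\mathrm e^{-rt}\tilde e+\int_0^t\mathrm e^{-rs}\beta\tilde f_z\,ds$ is a martingale along $Z^0$. Since $Z_t^0$ has full support for $t>0$, the function $\tilde e$ solves (1). Then $(\tilde{\mathcal A}-r-e_z)(\tilde e-e)=0$, and $r+e_z\ge r/2$. So $\tilde e=e$. ∎

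### A.3 Proof of Theorem 2(a)

Multiply $t$ by $r$ and $z$ by $\sqrt r$, and divide $\theta,e,\beta$ by $\sqrt r$. We may then assume $r=1$ and $D^2\le1/10$. For every prior on $[\theta_L,\theta_H]$, Section A.2 gives
$$v\le\tfrac1{40},\quad 0\le e\le\min\{D,\tfrac\beta{40}\},\quad 0\le\zeta\le\tfrac1{10},\quad -\tfrac1{40}\le y\le\tfrac1{10},\quad |y|\le\tfrac{\beta D}{20}.$$
The last bound follows from (4) and (7), since $1-v+y\ge0.95$ and $|v_z|\le D/40$.

**Step 1: A small binary measurement.** Let $\pi=(\pi_0+\pi_1)/2$, where $\pi_0\preceq\pi_1$ and $|d\pi_1/d\pi-1|\le\epsilon$. Subscripts refer to the two components. Set
$$\phi=m_1-m_0,\qquad\delta=e_1-e_0,\qquad\chi=w_1-w_0=\phi+\delta .$$
Subtracting the equations for the two priors gives
$$\begin{aligned}
(\mathcal A_1-1-y_0)\,\delta&=-y_0\phi-\beta\phi_z,\\
(\mathcal A_1-1-y_0)\,\phi&=-(1+\zeta_0)\phi+(\beta-e_1)\phi_z,\\
(\mathcal A_1-1-y_0)\,\chi&=-(1+y_0+\zeta_0)\phi-e_1\phi_z .
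\end{aligned}\tag{13}$$
By Lemma A.1, the second right side is at least $-(1.1+\beta D)\phi$, and the third lies in $[-1.3\phi,-0.875\phi]$. Comparison yields
$$0\le\phi\le c\chi,\qquad c=(1.1+\beta D)/0.875,\tag{14}$$
and $\chi\le2\sup\phi$. The posterior weight $\omega$ of $\pi_1$ stays within $\epsilon/2$ of $1/2$, and $\phi=O(\epsilon)$ uniformly. Hence $\chi$ and $\delta$ are uniformly $O(\epsilon)$ as well.

Let $\bar e=\omega e_1+(1-\omega)e_0$ and $\Gamma=e-\bar e$, and define
$$\mathcal M=L+(\beta-\bar e)\partial_z-1-y .$$
Average (1) over the two components using (5), and subtract the result from (1) for $\pi$. This gives
$$-\mathcal M\Gamma=\omega(1-\omega)\big[\beta\phi^2+(\beta-\bar e)\phi\delta+\delta\delta_z\big].$$
The bracket equals $\bar e\phi^2+(\beta-\bar e)\phi\chi+\delta\delta_z$. For small $\epsilon$, therefore,
$$-4\mathcal M\Gamma\ge0.95\,\beta\phi\chi-|\delta\delta_z| .$$
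We will find a bounded $N\ge0$ with
$$\mathcal MN\ge|\delta\delta_z|-0.95\,\beta\phi\chi.\tag{15}$$
Then $\mathcal M(N-4\Gamma)\ge0$, and comparison gives $\Gamma\ge N/4\ge0$.

The drifts of $\mathcal M$ and $\mathcal A_1$ differ by $(1-\omega)|\phi-\delta|$, which is at most $1/20$ for small $\epsilon$. Also $2(1+y_0)-(1+y)\ge0.85$. So (13) implies
$$\mathcal M\delta^2\ge0.8(\delta^2+\delta_z^2)-2.1\,\beta D|\delta|\phi,\qquad \mathcal M\chi^2\ge0.8(\chi^2+\chi_z^2)-2.6\,\phi\chi .$$

*Case $\beta D\le3/2$.* Here $c<3$, so $|\delta|\le2\chi$. Take $N=\frac58\delta^2$. Then $\mathcal MN\ge|\delta\delta_z|-\frac{21}8D\beta\phi\chi$, and $\frac{21}{8}D<0.95$. This proves (15).

*Case $\beta D>3/2$.* Here $\beta^2>22$, $D\le\beta/15$ and $c\le2\beta D$. Thus $|\delta|\le\max\{\chi,\phi\}\le2\beta D\chi$, and
$$\begin{aligned}
|\delta\delta_z|&\le|\delta\chi_z|+D|\delta|\phi\\
&\le\tfrac{2\beta}{15}\chi_z^2+\tfrac{15}{8\beta}(\chi^2+\phi^2)+2D^2\beta\phi\chi\\
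&\le\tfrac{2\beta}{15}(\chi^2+\chi_z^2)+\big(\tfrac14+\tfrac15\big)\beta\phi\chi .
\end{aligned}$$
Take $N=\beta\chi^2/6$. Then $\mathcal MN\ge\frac{2\beta}{15}(\chi^2+\chi_z^2)-\frac{13}{30}\beta\phi\chi$. Since $\frac14+\frac15+\frac{13}{30}<0.95$, this proves (15).

**Step 2: General measurements.** Let $\mathcal E(\pi)$ be date-0 effort under the prior $\pi$. This functional is weakly continuous. Indeed, the first equation of (13) holds for any two priors. As one converges weakly to the other, $\phi$ and $\phi_z$ stay bounded and tend to zero locally uniformly. The drifts are uniformly bounded, so (4) gives $\delta(0,0)\to0$.

Let $\nu_0\preceq\nu_1$ and $\nu_s=(1-s)\nu_0+s\nu_1$. For $s\in(0,1)$ and all small $h>0$, Step 1 applies to the pair $\nu_{s-h},\nu_{s+h}$. So $s\mapsto\mathcal E(\nu_s)$ is continuous and locally midpoint concave, and hence concave on $[0,1]$. This proves $\mathbb E\,\mathcal E(\pi_X)\le\mathcal E(\pi)$ for binary affiliated $X$.

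The inequality in Definition 1 is bilinear, so pooling adjacent values of $X$ preserves affiliation. For finite-valued $X$, separate the lowest value from the rest and use induction. For general $X$, take increasingly fine finite partitions into intervals. The conditional laws converge weakly almost surely by martingale convergence, and $\mathcal E$ is bounded and continuous.

Finally, uniqueness implies $e(t,z)=\mathcal E(\pi_{t,z})$, and $X$ remains affiliated given $Z_t$. This gives the effort inequality at every date. The surplus inequality follows because $\mathbb E(m^X_t\mid Z_t)=m_t$, and $e-e^2/(2\beta)$ is concave and increasing on $[0,\beta]$. ∎

### A.4 Proofs of Theorem 3 and the Corollary

Let $d_s=m(t,z+\beta s)-m(t,z)$, so that $0\le d_s\le\min\{g,\beta v_{\max}s\}$. Integrating (2) by parts gives
$$e^\circ:=w^\circ-m=\int_0^\infty r\mathrm e^{-rs}d_s\,ds .$$
Applying $L$ to $m(t,z+\beta s)$ gives $-d_s\,v(t,z+\beta s)$. Integrating by parts again,
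$$w^\circ_z=\frac r\beta e^\circ,\qquad Lw^\circ=-\frac r{2\beta}\int_0^\infty r\mathrm e^{-rs}d_s^2\,ds.\tag{16}$$
Let $\eta=w-w^\circ=e-e^\circ$ and $\rho=r-v+w^\circ_z\in[r/2,3r/2]$. From (6) and (16),
$$(\mathcal A-\rho)\eta=-R,\qquad R=ve^\circ-\frac r\beta(e^\circ)^2+Lw^\circ .$$

The bound $d_s\le\beta v_{\max}s$ gives $|R|\le2\beta v_{\max}^2/r$, so $|\eta|\le4\beta v_{\max}^2/r^2$. The bound $d_s\le D$ gives
$$-\frac{3rD^2}{2\beta}\le R\le Dv .$$
The lower bound implies $\eta\ge-3D^2/\beta$. For the upper bound, note that $(\mathcal A-\rho)g\le-\beta v/2$. Hence $(\mathcal A-\rho)(\eta-2Dg/\beta)\ge0$, and $\eta\le2D^2/\beta$. This proves the first claim. Since $d_s\to g$ as $\beta\to\infty$ for each $s>0$, it also gives $w\to\theta_H$.

Next let $F=\beta\eta-\frac12(e^\circ)^2$. Then
$$(\mathcal A-\rho)F=-\beta R-e^\circ\big[Lw^\circ+(\beta-e)(w^\circ_z-v)\big]-\tfrac12(w_z^\circ-v)^2+\tfrac12\rho(e^\circ)^2 .$$
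The two terms $\pm\beta ve^\circ$ cancel. By (16) and the bounds $e,d_s\le g$ and $v\le Dg$, what remains is at most $Cg$ in absolute value, with $C$ independent of $\beta\ge1$.

The drift of $\mathcal A$ is at least $\theta_L+\beta/2$. In (4), therefore, $g(s,z_s)\to0$ for each $s>t$ as $\beta\to\infty$. Dominated convergence gives $F\to0$. Hence
$$\beta(f-w^\circ)=F+\tfrac12\big((e^\circ)^2-e^2\big)\to0,$$
which proves the theorem.

For the Corollary, note that $|f|$ and $\beta|f-w^\circ|$ are bounded uniformly over priors, dates and records. Limits may thus be taken inside expectations, and (a) follows. Part (b) follows from (2) and
$$\frac{dP^s}{dP}(x)=\frac{\mathbb E(\mathrm e^{s\theta}\mid X=x)}{\mathbb E\,\mathrm e^{s\theta}} .$$
If $X$ is $\varepsilon$-private, this ratio lies in $[\mathrm e^{-\varepsilon},\mathrm e^\varepsilon]$, and the same is true after conditioning on any record. So measuring $X$ changes $w^\circ$ by at most $r\varepsilon/\beta$. The two approximation errors add at most $6D^2/\beta$, and effort costs differ by at most $D^2/(2\beta)$. This proves (c). ∎

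### A.5 Proof of Theorem 2(b)

Let $\pi$ be a normal distribution centered at $D$, with variance at most $r/10$, truncated to $[0,D]$. Let $\Pr(X=1\mid\theta)=\frac12+\epsilon h(\theta)$, where $h\in C^2$.

For small $\epsilon>0$, the logarithms of the prior and of both conditional densities have second derivatives at most $-5/r$. Updating preserves this property, and a density with this property has variance at most $r/5$ (Brascamp and Lieb, 1976). So Assumption 1 holds for all three laws, and the proof of Corollary (b) applies.

As $s\to\infty$, $P^s$ converges to the law $P^\infty$ of $X$ given $\theta=D$. As $\beta\to\infty$, Theorem 3 gives $e_0^X\to D-m_X$ and $e_0\to D-m$. Since $e=f-m+e^2/(2\beta)$,
$$\begin{aligned}
\lim_{\beta\to\infty}\beta\,(\mathbb E\,e_0^X-e_0)&=\tfrac12\operatorname{Var}(m_X)-r\,\mathrm{KL}(P\,\|\,P^\infty)\\
&=2\epsilon^2\big[\operatorname{Cov}(\theta,h)^2-r\,(h(D)-\mathbb Eh)^2\big]+o(\epsilon^2).
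\end{aligned}$$

Suppose $D^2>r$. Choose the variance of $\pi$ and a number $c>0$ small enough that $m-c>\sqrt r$. Let $h(\theta)=-\max\{c-\theta,0\}^3$. This function is nondecreasing, so $X$ is affiliated. We have $h(D)-\mathbb Eh=\mathbb E|h|>0$ and $\operatorname{Cov}(\theta,h)\ge(m-c)\,\mathbb E|h|$, so the bracket is positive.

For arbitrary $D$, modify $h(\theta)=\theta$ on a small neighborhood of $D$ so that $h(D)=\mathbb Eh$ while $\operatorname{Cov}(\theta,h)\ne0$. The bracket is again positive. ∎

### A.6 Proof of Proposition 1

After the change of time units, effort with the circumstance measured is the solution $e'$ of (1) with discount rate $r'=\sigma^2r$. Let $\mathcal A'$ be its operator. Subtraction gives
$$(\mathcal A'-r-e_z)(e-e')=(r-r')e'\ge0 .$$
Hence $e\le e'$. ∎

### A.7 Proof of Theorem 4

Constants $C$ depend only on $(r,\kappa,k,\lambda,D)$. Let $b=\kappa+k$.

**Step 1: Filtering.** Apply the Kalman filter for $G$ to the record:
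$$d\nu=dZ-\hat G\,dt,\qquad d\hat G=-\kappa\hat G\,dt+k\,d\nu,\qquad \hat G_0=0 .$$
By linearity, conditional on $A$ the process $\nu$ is a Brownian motion with drift $q_tA$, and the forecast of $\theta_t$ is $\hat G_t+q_tA$. Here $q_0=1$ and $q'=-bq+(\kappa-\lambda)\mathrm e^{-\lambda t}$, so
$$q_t=\mathrm e^{-\lambda t}\Big(1-k\int_0^t\mathrm e^{(\lambda-b)s}ds\Big).$$
If $\lambda\le\kappa$, then $q>0$ and $-bq\le q'\le0$. If $\lambda>\kappa$, then $q$ vanishes at $t_0$ and is negative afterwards.

Let $z_t=\int_0^tq\,d\nu$ and $\tau_t=\int_0^tq^2$. The posterior of $A$ is $\pi_{\tau_t,z_t}$, whose mean and variance we again call $m$ and $v$. The market's forecast is $\hat G+qm$. Our parameter restriction gives $\tau_\infty<\infty$. Moreover,
$$q_t^2\min\{s-t,1\}\le C(\tau_s-\tau_t)\qquad(s\ge t).\tag{17}$$
To see this, rescale an interval of length $h\le1$ to $[0,1]$. Then $q$ becomes a solution $y$ of $(\partial+h\lambda)(\partial+hb)y=0$. Such solutions satisfy $y(0)^2\le C\int_0^1y^2$, by compactness in $h\in[0,1]$ and in normalized initial data.

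The process $z$ is Markov, with transition operator
$$P_{t,s}h(z)=\int\mathbb E\,h(z+a\tau+\sqrt\tau\,\xi)\,\pi_{\tau_t,z}(da),\tag{18}$$
where $\tau=\tau_s-\tau_t$ and $\xi\sim N(0,1)$. A deviation $u$ shifts $\hat G_s$ by $k\int_0^s\mathrm e^{-b(s-t)}u_t\,dt$. It shifts $z_s$ by $\Delta_s=\int_0^sK(t,s)u_t\,dt$, where
$$K(t,s)=q_t-k\int_t^s\mathrm e^{-b(l-t)}q_l\,dl .$$
Define
$$\mathcal Th(t,\cdot)=\int_t^\infty \mathrm e^{-r(s-t)}K(t,s)\,P_{t,s}h(s,\cdot)\,ds,\qquad \mathcal DF=\mathcal TF_z .$$
Write effort as $\beta p(t,z)$, and let $S(p)=p-p^2/2$. Flow surplus is $\hat G+qm+\beta S(p)$. By Fubini's theorem, the terms linear in $u$ vanish from the agent's gain if
$$p=\frac k{r+b}+\mathcal T(qv)+\beta\,\mathcal DS(p).\tag{19}$$

**Step 2: Operator bounds.** Let $Q_t=\sup_{s\ge t}|q_s|$, so that $|K(t,s)|\le2Q_t$. Call a bounded positive function $\varpi$ a *weight* if
$$\varpi(s,z')\le C\,\varpi(t,z)\,\mathrm e^{C|z'-z|}\qquad(s\ge t).$$
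Let $\|F\|_{n,\varpi}=\max_{j\le n}\sup|\partial_z^jF|/\varpi$. For $n\le3$,
$$\|\mathcal Th\|_{n,Q\varpi}\le C\|h\|_{n,\varpi},\qquad\|\mathcal DF\|_{n,\varpi}\le C\|F\|_{n,\varpi}.\tag{20}$$

Indeed, $\tau$ is bounded, and the $z$-derivatives of the measure in (18) have bounded densities with respect to it. So $P_{t,s}$ is uniformly bounded in these norms, which gives the first inequality.

For the second, Gaussian integration by parts replaces $\mathbb EF_z$ in (18) by $\tau^{-1/2}\mathbb E(\xi F)$. This also defines $\mathcal D$ on all bounded functions. By (17), the function
$$U_t=q_t\int_t^\infty \mathrm e^{-r(s-t)}P_{t,s}F_z\,ds$$
then has norm at most $C\|F\|_{n,\varpi}$. The claim follows from
$$\mathcal DF=U_t-k\int_t^\infty \mathrm e^{-(r+b)(l-t)}P_{t,l}U_l\,dl .$$

**Step 3: Equilibrium.** The operator $\mathcal D$ annihilates constants. By (20), for small $\beta$ the right side of (19) is a contraction of a ball $\|p-k/(r+b)\|_{3,Q^2}\le C$. Let $p$ be its fixed point. By Taylor's theorem, the gain from a deviation is at most
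$$\mathbb E\int_0^\infty \mathrm e^{-rt}\Big[C\Delta^2+C|\Delta u|-\frac{u^2}{2\beta}\Big]dt .$$
Now $|\Delta_t|\le C\int_0^t|u|$, and Young's convolution inequality gives
$$\int_0^\infty \mathrm e^{-rt}\Big(\int_0^t|u|\Big)^2dt\le\frac4{r^2}\int_0^\infty \mathrm e^{-rt}u^2\,dt .$$
So the gain is nonpositive for small $\beta$, and $\beta p$ is an equilibrium. It satisfies $\sup|\beta p-\beta|<\sqrt r$ for small $\beta$.

For uniqueness, let $\beta p$ now be any equilibrium, with flow surplus $f$. Consider deviations $\epsilon u$, where $u$ is a bounded nonanticipative function of the record, piecewise constant in time and eventually zero. By Girsanov's theorem, the first-order condition in $\epsilon$ is
$$\mathbb E\int_0^\infty \mathrm e^{-rt}p_tu_t\,dt=\mathbb E\int_0^\infty \mathrm e^{-rt}f_t\Big(\int_0^tu\,dB\Big)dt .$$
By density, this holds for all bounded $u$ adapted to the record. Subtract the conditions for two equilibria and take $u=p-p'$. Then $f-f'=(\beta-\frac12(\hat e+\hat e'))u$. The Cauchy–Schwarz inequality and the Itô isometry give
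$$\|u\|^2\le r^{-1/2}\sup\big|\beta-\tfrac12(\hat e+\hat e')\big|\;\|u\|^2$$
in the discounted $L^2$ norm. In the stated class, this forces $u=0$.

**Step 4: Ordered priors.** Let $\pi_0\preceq\pi_1$ be distinct, so that $\phi=m_1-m_0>0$. Each derivative of $\phi$ in $(\tau,z)$ is a difference of polynomials in posterior moments, so Lemma A.1 bounds it by $C\phi$. Since $\tau$ is bounded,
$$|\log\phi(s,z')-\log\phi(t,z)|\le C(1+|z'-z|).\tag{21}$$
In particular, $Q\phi$ and $Q^2\phi$ are weights. Let $h=\partial_z(qm_0+\beta S(p_0))$, which satisfies $\|h\|_{2,Q}\le C$. By (19),
$$p_1-p_0=\mathcal T_1(q\phi_z)+(\mathcal T_1-\mathcal T_0)h+\beta\,\mathcal D_1\big[(1-\tfrac12(p_0+p_1))(p_1-p_0)\big].$$

The first term is bounded in $\|\cdot\|_{1,Q^2\phi}$ by (20). So is the second. To see this, note that the integrand $H(z,a)=\mathbb E\,h(z+a\tau+\sqrt\tau\xi)$ in (18) and its derivative $H_z$ are bounded and Lipschitz in $a$, with constants $CQ_s$. The $z$-derivative of (18) is the posterior mean of $H_z+(a-m)H$. Lemma A.1 therefore bounds the difference between the two transition operators applied to $h$, and its $z$-derivative, by $CQ_s\phi$.

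For small $\beta$, the third term is a linear operator applied to $p_1-p_0$, of norm at most $1/2$ for both weights $1$ and $Q^2\phi$. Its Neumann series gives
$$|p_1-p_0|+|\partial_z(p_1-p_0)|\le CQ^2\phi.\tag{22}$$

**Step 5: Averaging.** Let $V(t,z)=\operatorname{Var}(m_X)>0$, conditional on $z_t=z$. A covariance is half the expected product of differences across two independent draws of $X$, and any two draws give ordered priors. By (22), both $\operatorname{Cov}(m_X,p_X)$ and $\operatorname{Cov}(p_X,\partial_zp_X)$ are at most $CQ^2V$ in absolute value.

The posterior weights of $X$ have bounded logarithmic derivatives in $(\tau,z)$. So $V$ also satisfies (21), and
$$V/C\le P_{t,s}V\le CV.\tag{23}$$

By iterated expectations, $\overline{\mathcal T_Xh_X}=\mathcal T\bar h$. Average (19) using (5), and let $\Gamma=p-\bar p$. We obtain
$$\begin{aligned}
\Gamma={}&\mathcal T(qV)+\beta\,\mathcal D\big[(1-\tfrac12(p+\bar p))\Gamma\big]\\
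&+\beta\,\mathcal T\big[(1-\bar p)\operatorname{Cov}(m_X,p_X)+\operatorname{Cov}(p_X,\partial_zp_X)\big].
\end{aligned}$$
The same Neumann series argument, with $n=0$ and weight $Q^2V$, gives
$$|\Gamma-\mathcal T(qV)|\le C\beta Q^2V.\tag{24}$$

Suppose $\lambda\le\kappa$. Then $Q=q$, and both $q_s$ and $K(t,s)$ are at least $q_t\mathrm e^{-b(s-t)}$. By (23), $\mathcal T(qV)\ge q^2V/C$. So (24) gives $\Gamma>0$ for small $\beta$, which proves (a).

Suppose $\lambda>\kappa$. By (23),
$$\frac{\mathcal T(qV)}{V}\le\int_t^\infty \mathrm e^{-r(s-t)}\Big[C\,(K(t,s)q_s)^+-C^{-1}(K(t,s)q_s)^-\Big]ds .$$
The right side is continuous in $t$ and does not depend on $z$ or on the distribution of $(A,X)$. It is strictly negative at $t_0$, because $q_s<0<K(t_0,s)$ for all $s>t_0$. By (24), $\Gamma<0$ on a fixed interval around $t_0$ for small $\beta$, which proves (b). ∎
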